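\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\Hdist}{\mathsf{hdist}}
\DeclareMathOperator{\Comm}{Comm}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}

\begin{document}

\title[Rigidity of subgroups without quasi-actions]{Quasi-isometric rigidity of subgroups without quasi-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mart\'inez-Pedroza and S\'anchez Salda\~na proved that a quasi-isometry from a metric space to a finitely generated group carries every qi-characteristic collection of subspaces, up to uniformly bounded Hausdorff distance, to the left cosets of finitely many subgroups. We give a short, self-contained proof. The collection is moved into the group and closed under left translation. The union of each coarse equivalence class is then exactly a finite union of right cosets of the stabilizer of the class, and the theorem follows.
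\end{abstract}

\maketitle

\section{Introduction}

Every finitely generated group $G$ in this note carries a left-invariant word metric $\dist$, and $\Hdist$ stands for Hausdorff distance. Given a collection $\calP$ of subgroups, write $G/\calP=\{gP \colon g\in G,\ P\in\calP\}$. A quasi-isometry $q\colon G\to H$ is a \emph{quasi-isometry of pairs} $(G,\calP)\to(H,\calQ)$ if, for some constant $M$, each set $q(A)$ with $A\in G/\calP$ is within Hausdorff distance $M$ of a coset in $H/\calQ$, and each coset in $H/\calQ$ is within Hausdorff distance $M$ of such a set.

Following~\cite{MS22}, a finite collection $\calP$ is \emph{qi-characteristic} if its members have finite index in their commensurators, and the $(L,C)$-quasi-isometries $G\to G$ are quasi-isometries of pairs $(G,\calP)\to(G,\calP)$ with one constant $M$ for each choice of $L$ and $C$. Examples listed in~\cite{MS22} include:
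\begin{itemize}
\item the subgroups given by the geometric pieces of a Haken manifold, by work of Kapovich and Leeb~\cite{KL97};
\item the peripheral subgroups of a relatively hyperbolic group, when none of them is itself relatively hyperbolic, by work of Behrstock, Dru\c{t}u and Mosher~\cite{BDM09}.
\end{itemize}

Our aim is a simple proof of the following result of Mart\'inez-Pedroza and S\'anchez Salda\~na~\cite[Theorem~1.1]{MS22}.

\begin{theorem}[Corollary~\ref{cor:groups}]\label{thm:intro}
Suppose that $q\colon G\to H$ is a quasi-isometry of finitely generated groups and that $\calP$ is a qi-characteristic collection of subgroups of $G$. Then $H$ has a finite qi-characteristic collection of subgroups $\calQ$ for which $q\colon (G,\calP)\to(H,\calQ)$ is a quasi-isometry of pairs.
\end{theorem}

We prove it in the general form~\cite[Theorem~4.1]{MS22}, where the domain is an arbitrary metric space with a qi-characteristic collection of subspaces; see Theorem~\ref{thm:main}. The argument runs as follows. Take all left translates in $H$ of the sets $q(A)$, and sort them into classes by finiteness of Hausdorff distance. The group $H$ permutes these classes, and only a finite set $\calF$ of them have a member containing the identity. For every class $\omega$,
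\begin{equation}\label{eq:intro}
\bigcup_{B\in\omega}B=\{h\in H\colon h^{-1}\omega\in\calF\}.
\end{equation}
The left side is at bounded Hausdorff distance from the members of $\omega$. The right side is a finite union of right cosets of the stabilizer of $\omega$, so it is at finite Hausdorff distance from that stabilizer. Hence $\calQ$ can be taken to consist of the stabilizers of the classes in $\calF$.

The proof in~\cite{MS22} transports in the opposite direction. It makes $H$ quasi-act on the domain of $q$, and controls the errors of this quasi-action through nine steps. That method goes back to Schwartz~\cite{Sch95}, Kapovich and Leeb~\cite[Lemma~5.2]{KL97}, and Dru\c{t}u and Sapir~\cite[\S5.2]{DS05}. Mosher, Sageev and Whyte isolated its core as the Coboundedness Principle for quasi-actions; see~\cite[Proposition~5]{MSW00} and~\cite{MSW11}. Later papers such as~\cite{HM22,HMS21a,LS26} quote Theorem~\ref{thm:intro} from~\cite{MS22}, and we know of no other proof in this generality.

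The counting behind~\eqref{eq:intro} is classical: it is the reason why stabilizers act cocompactly on the members of a locally finite invariant family. The closest precedent we know for working inside the group is Dru\c{t}u's proof of the quasi-isometry invariance of relative hyperbolicity~\cite{Dr09}, recently adapted to totally disconnected locally compact groups by Mandal and Tomar~\cite{MT26}. Dru\c{t}u builds an invariant collection of subsets in the asymptotically tree-graded setting, and then compares its members with their stabilizers. Our simplification is to keep all the translates and to count with whole classes. No representatives have to be chosen or adjusted, and the coboundedness estimate is replaced by the equality of sets~\eqref{eq:intro}. There is no quasi-action, and the uniform constant is simply a maximum over $\calF$.

\subsection*{Organization}
Section~\ref{sec:collections} recalls the definitions and checks the routine facts about them that we need. Section~\ref{sec:main} proves the theorem. No result of the papers cited above is used in the proofs.

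\section{Qi-characteristic collections}\label{sec:collections}

This section restates the definitions of~\cite[\S2]{MS22} in terms of a Hausdorff distance between collections. Subspaces are always non-empty.

\begin{definition}
A map $q\colon X\to Y$ of metric spaces is \emph{$(L,C)$-coarse Lipschitz} if $\dist(q(x),q(x'))\leq L\dist(x,x')+C$ for all $x,x'\in X$. Such a map is an \emph{$(L,C)$-quasi-isometry} if it has a \emph{quasi-inverse}: an $(L,C)$-coarse Lipschitz map $\bar q\colon Y\to X$ such that $\bar q q$ and $q\bar q$ move each point by at most $C$.
\end{definition}

A composition of quasi-isometries is a quasi-isometry, with constants depending only on those of the factors.

For collections $\calA$ and $\calA'$ of subspaces of $X$, let $\Hdist(\calA,\calA')\in[0,\infty]$ be the infimum of the $r\geq 0$ such that each member of either collection is within Hausdorff distance $r$ of a member of the other. This satisfies the triangle inequality. Write $q\calA=\{q(A)\colon A\in\calA\}$. If $q$ is $(L,C)$-coarse Lipschitz and $q'$ is a map at distance at most $r$ from $q$, then
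\begin{equation}\label{eq:lip}
\Hdist(qA,qA')\leq L\Hdist(A,A')+C
\qquad\text{and}\qquad
\Hdist(qA,q'A)\leq r.
\end{equation}
These inequalities pass directly from points to subspaces $A,A'$, and in the same way from subspaces to collections.

\begin{definition}
Let $\calA$ and $\calB$ be collections of subspaces of $X$ and $Y$. A quasi-isometry $q\colon X\to Y$ is a \emph{quasi-isometry of pairs} $(X,\calA)\to(Y,\calB)$ if $\Hdist(q\calA,\calB)<\infty$.
\end{definition}

By~\eqref{eq:lip}, $\bar q$ is then a quasi-isometry of pairs $(Y,\calB)\to(X,\calA)$.

Finiteness of Hausdorff distance is an equivalence relation on any collection $\calA$. We call its equivalence classes the \emph{classes} of $\calA$.

\begin{definition}\label{def:char}
A collection $\calA$ of subspaces of $X$ is \emph{qi-characteristic} if:
\begin{enumerate}
\item for each $L\geq1$ and $C\geq0$, the numbers $\Hdist(f\calA,\calA)$ are bounded as $f$ ranges over the $(L,C)$-quasi-isometries $X\to X$;
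\item the members of $\calA$ that meet a given bounded set lie in finitely many classes;
\item each class of $\calA$ has finite diameter with respect to $\Hdist$.
\end{enumerate}
\end{definition}

The next proposition is stated without proof in~\cite[\S2]{MS22}.

\begin{proposition}\label{prop:invariance}
Let $q\colon(X,\calA)\to(Y,\calB)$ be a quasi-isometry of pairs. If $\calA$ is qi-characteristic, then so is $\calB$.
\end{proposition}

\begin{proof}
Let $L,C$ be constants for $q$, and fix $M>\Hdist(q\calA,\calB)$.

Let $f$ be an $(L',C')$-quasi-isometry of $Y$. The constants of $f'=\bar qfq$ depend only on $L,C,L',C'$, so $\Hdist(f'\calA,\calA)\leq N$ with $N$ independent of $f$. By~\eqref{eq:lip}, consecutive terms of the list
\[
f\calB,\qquad fq\calA,\qquad qf'\calA,\qquad q\calA,\qquad \calB
\]
are at distance at most $L'M+C'$, $C$, $LN+C$ and $M$ respectively. This proves~(1) for $\calB$.

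For each $B\in\calB$ pick $B^*\in\calA$ with $\Hdist(qB^*,B)<M$. Applying~\eqref{eq:lip} to $q$ and to $\bar q$ gives
\begin{align*}
\Hdist(B_1,B_2)&\leq L\Hdist(B_1^*,B_2^*)+2M+C,\\
\Hdist(B_1^*,B_2^*)&\leq L\Hdist(B_1,B_2)+2LM+3C.
\end{align*}
So $B\mapsto B^*$ induces an injection on classes, and the first inequality transfers~(3) to $\calB$. If $B$ meets the closed ball of radius $r$ about $y$, then $B^*$ meets the closed ball of radius $L(r+M)+2C$ about $\bar q(y)$. This transfers~(2).
\end{proof}

\subsection{Collections of subgroups}
A collection $\calP$ of subgroups of a finitely generated group $G$ is \emph{qi-characteristic} if $G/\calP$ is. We check that, for finite $\calP$, this is the notion used in the introduction; compare~\cite[Theorem~2.9]{MS22}. The commensurator $\Comm_G(P)$ consists of those $g\in G$ for which $P\cap gPg^{-1}$ has finite index in both $P$ and $gPg^{-1}$. The following lemma is well known; see for instance~\cite[Proposition~4]{CM12}.

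\begin{lemma}\label{lem:comm}
For $P\leq G$ and $g\in G$, the distance $\Hdist(P,gP)$ is finite exactly when $g\in\Comm_G(P)$.
\end{lemma}

\begin{proof}
Balls in $G$ are finite. So $P$ lies in a bounded neighborhood of a subgroup $Q$ if and only if finitely many right cosets of $Q$ cover $P$, that is, if and only if $[P:P\cap Q]<\infty$. Apply this to $P$ and $gPg^{-1}$ in both orders, noting that $\Hdist(gP,gPg^{-1})\leq\dist(e,g)$.
\end{proof}

\begin{proposition}\label{prop:subgroups}
If $\calP$ is finite, then $G/\calP$ satisfies condition \textup{(2)} of Definition~\ref{def:char}. It satisfies \textup{(3)} if and only if $[\Comm_G(P):P]<\infty$ for all $P\in\calP$.
\end{proposition}

\begin{proof}
A ball meets only finitely many members of $G/\calP$. This gives~(2). It also shows that a class has finite diameter if and only if it is finite, since the members of a class of finite diameter all meet one ball. By Lemma~\ref{lem:comm}, the class of $gP$ contains exactly $[\Comm_G(P):P]$ left cosets of $P$. Hence all classes are finite if and only if all these indices are finite.
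\end{proof}

\section{From qi-characteristic collections to cosets}\label{sec:main}

We now prove the main theorem of~\cite{MS22}.

\begin{theorem}\label{thm:main}
Let $\calA$ be a qi-characteristic collection of subspaces of a metric space $X$, and let $q\colon X\to G$ be a quasi-isometry to a finitely generated group. Then $G$ has a finite qi-characteristic collection of subgroups $\calP$ for which $q\colon(X,\calA)\to(G,G/\calP)$ is a quasi-isometry of pairs. Moreover, $\calP$ can be chosen so that $\Comm_G(P)=P$ for all $P\in\calP$.
\end{theorem}

Taking the domain to be a group, with $\calA$ a collection of cosets, gives Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:groups}
If $q\colon G\to H$ is a quasi-isometry of finitely generated groups and $\calP$ is qi-characteristic in $G$, then $q\colon(G,\calP)\to(H,\calQ)$ is a quasi-isometry of pairs for some finite qi-characteristic collection $\calQ$ of subgroups of $H$.
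\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\calB=\{g\,q(A)\colon g\in G,\ A\in\calA\}$.

\begin{step}\label{step:one}
$\Hdist(q\calA,\calB)<\infty$, and $\calB$ is qi-characteristic.
\end{step}

By Proposition~\ref{prop:invariance}, $q\calA$ is qi-characteristic. Left translations are isometries of $G$, so by condition~(1) the translates of $q\calA$ are at uniformly bounded distance from $q\calA$. Their union $\calB$ is therefore at finite distance from $q\calA$, and Proposition~\ref{prop:invariance} applies again.

\medskip

The group $G$ acts on $\calB$ preserving $\Hdist$, so it permutes the classes of $\calB$. For a class $\omega$, let $P_\omega\leq G$ be its stabilizer and let $U_\omega\subseteq G$ be the union of its members. By condition~(2), the set $\calF=\{\omega\colon e\in U_\omega\}$ is finite. Put
\[
\calP=\{P_\omega\colon\omega\in\calF\}.
\]

\begin{step}\label{step:two}
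For each class $\omega$ there is a finite non-empty set $T\subseteq G$ with $U_\omega=P_\omega T$.
\end{step}

Since $g^{-1}U_\omega=U_{g^{-1}\omega}$, we have
\[
g\in U_\omega\iff e\in U_{g^{-1}\omega}\iff g^{-1}\omega\in\calF.
\]
So the non-empty set $U_\omega$ is the preimage of the finite set $\calF$ under the map $g\mapsto g^{-1}\omega$. The non-empty fibers of this map are the right cosets of $P_\omega$.

\begin{step}\label{step:three}
$\Hdist(\calB,G/\calP)<\infty$.
\end{step}

By Step~\ref{step:two}, $\Hdist(P_\omega,U_\omega)\leq\max_{t\in T}\dist(e,t)$. For $B\in\omega$, the distance $\Hdist(U_\omega,B)$ is at most the diameter of $\omega$, which is finite by condition~(3). As $\calF$ is finite, there is one constant $D$ with $\Hdist(P_\omega,B)\leq D$ whenever $B\in\omega\in\calF$. Translating,
\begin{equation}\label{eq:match}
\Hdist(gP_\omega,B)\leq D\qquad\text{for all } g\in G,\ \omega\in\calF \text{ and } B\in g\omega.
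\end{equation}
Every coset in $G/\calP$ occurs in~\eqref{eq:match}. So does every $B\in\calB$: if $g\in B$, then the class of $g^{-1}B$ belongs to $\calF$.

\medskip

Steps~\ref{step:one} and~\ref{step:three} give $\Hdist(q\calA,G/\calP)<\infty$. Thus $q$ is a quasi-isometry of pairs, and $\calP$ is qi-characteristic by Proposition~\ref{prop:invariance}. Finally, let $\omega\in\calF$ and $g\in\Comm_G(P_\omega)$. Lemma~\ref{lem:comm} and~\eqref{eq:match} put the members of $g\omega$ at finite Hausdorff distance from those of $\omega$. Hence $g\omega=\omega$, that is, $g\in P_\omega$.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{thm:main} is not stated in~\cite{MS22}. It corresponds to passing to a refinement in the sense of~\cite[\S6]{HMS21b}, which here requires no separate construction.
\end{remark}

\end{document}
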